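\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, fullpage, thm-restate, hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\reals{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\FF{{\mathbb F}}
\def\KK{{\mathbb K}}
\def\II{{\mathcal I}}
\def\eps{{\varepsilon}}

\title{Subpolynomial implicit representations\\ of semialgebraic graphs with many scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The vertices of a semialgebraic graph are points in $\reals^d$, and its edges are given by polynomial sign conditions of constant complexity. Coordinates do not make short adjacency labels, since they may spread over very many orders of magnitude. The best published labeling scheme, due to Cardinal and Sharir, uses $O(n^{1-2/(d+1)+\eps})$ bits per vertex.

We show that the number of scales is not in itself a source of polynomial complexity. Suppose that the coordinates are integer polynomials of bounded degree, with $b$-bit coefficients, in any number of parameters $\omega_1\gg\omega_2\gg\cdots\gg1$. Then, in every fixed dimension and for every predicate, the graph has adjacency labels of $b\cdot n^{o(1)}$ bits, although its coordinates may have exponentially many bits. For coordinates of degree one, which include all iterated linear perturbations of a grid configuration, we obtain $O((b+\log n)\log^{5d+2}n)$ bits. The latter labels do not depend on the predicate.

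The proofs use interpolation in place of polynomial partitioning. Their core is an inequality between Hilbert functions, valid over every field, that extends heavy-path decomposition from trees to linear systems on graphs. Whether all semialgebraic graphs have subpolynomial labels remains open.
\end{abstract}

\section{Introduction}

How many bits must a vertex of a geometric graph carry if adjacency is to be decided from two vertices alone? For semialgebraic graphs, the published bounds range from $\Omega(\log n)$ to a power of $n$. In this paper we obtain subpolynomial bounds for a broad class of realizations of unbounded precision. We begin with the definitions, and state the results in Section~\ref{sec:results}.

\subsection{Adjacency labeling schemes}

An \emph{adjacency labeling scheme}, or \emph{implicit representation}, for a family of graphs consists of a decoder and, for each graph in the family, an assignment of binary labels to the vertices. The decoder reads two labels and nothing else, and must report whether the vertices are adjacent. The notion is due to Muller~\cite{M88} and to Kannan, Naor, and Rudich~\cite{KNR92}.

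A family with $2^{\Theta(n\log n)}$ graphs on $n$ vertices needs labels of $\Omega(\log n)$ bits. Hatami and Hatami~\cite{HH22} showed that a hereditary family of this size can need $n^{1/2-o(1)}$ bits. Short labels must therefore come from structure, and not from counting alone.

\subsection{Semialgebraic graphs and multiscale realizations}

A \emph{$d$-dimensional semialgebraic family} is specified by $t$ polynomials $f_1,\ldots,f_t$ in $2d$ variables, of degree at most $t$, and a Boolean function of their signs. A \emph{realization} of a graph assigns a point $a_u\in\reals^d$ to each vertex $u$, so that this function, applied to the signs of the $f_i(a_u,a_v)$, decides the adjacency of $u$ and $v$. We regard $d$ and $t$ as constants and assume that the $f_i$ have integer coefficients. Intersection graphs of disks, balls, and segments are standard examples.

Order the monomials in variables $\omega_1,\ldots,\omega_N$ lexicographically: at the first variable where two monomials differ, the one with the higher exponent is larger. The \emph{sign} of a polynomial in $\ZZ[\omega]=\ZZ[\omega_1,\ldots,\omega_N]$ is the sign of its leading coefficient.

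A \emph{$(\delta,b)$-multiscale realization} is a realization, with respect to this sign, by points $a_u\in\ZZ[\omega]^d$ whose coordinates have total degree at most $\delta$ and coefficients of absolute value at most $2^b$. Here $\delta,b\ge1$. \emph{Neither the number $N$ of parameters nor the number of terms in a coordinate is restricted.}

This is a symbolic description of a real realization. Put $s=\delta t$. Each $f_i(a_u,a_v)$ has at most $(N+1)^s$ terms, with coefficients at most $C2^{tb}$ in absolute value, for a constant $C$. Its leading term therefore determines its sign whenever the parameters are real numbers with
\[
\omega_N\ge\Gamma\quad\text{and}\quad\omega_i\ge\Gamma\,\omega_{i+1}^{\,s}\ \ (i<N),\qquad\text{where }\Gamma=C2^{tb}(N+1)^s.
\]
For $s\ge2$, the resulting coordinates can have exponentially many bits in $N$.

Constructions of this kind are common in discrete geometry.
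\begin{itemize}
\item An \emph{iterated perturbation} starts from grid points $a_{u,0}$ and moves all of them repeatedly, in integer directions, by ever smaller amounts:
\begin{equation}\label{eq:perturb}
a_u=a_{u,0}+\eps_1a_{u,1}+\cdots+\eps_Na_{u,N},\qquad 1\gg\eps_1\gg\cdots\gg\eps_N>0.
\end{equation}
Here each $\eps_i$ is sufficiently small in terms of its predecessors. Horton sets~\cite{H83} and simulation of simplicity~\cite{EM90} have this form.
\item Stretched grids~\cite{BMN11} use a new, much larger parameter for each value of each coordinate.
\item Multiscale realizations are closed under geometric constructions of bounded depth, such as joining points and intersecting lines, provided we use homogeneous coordinates.
\end{itemize}

\subsection{Our results}
\label{sec:results}

Our main result applies to all dimensions and all predicates.

\begin{restatable}{thm}{main}\label{thm:main}
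Fix a semialgebraic family and a degree $\delta$, and put $s=\delta t$. The $n$-vertex graphs in the family that have a $(\delta,b)$-multiscale realization admit an adjacency labeling scheme with labels of
\[
b\cdot2^{O\left((\log n)^{1-2^{-s}}\right)}=b\cdot n^{o(1)}
\]
bits. The bound is independent of the number of parameters.
\end{restatable}

\begin{corollary}
Disk graphs, segment intersection graphs, and ball graphs in any fixed dimension have labels of $n^{o(1)}$ bits, whenever they have multiscale realizations of bounded degree with coefficients of $n^{o(1)}$ bits.
\end{corollary}

In degree one the labels are polylogarithmic, and they capture every semialgebraic relation between two points at once.

\begin{restatable}{thm}{degreeone}\label{thm:one}
Fix $d$. Consider $n$ points that form a $(1,b)$-multiscale realization in dimension $d$, or that have the form~\eqref{eq:perturb} with all $a_{u,i}\in\ZZ^d\cap[-2^b,2^b]^d$. The points can be given labels of $O((b+\log n)\log^{5d+2}n)$ bits such that, for every polynomial $f$, the sign of $f(a_u,a_v)$ is determined by $f$ and the labels of $u$ and $v$.
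\end{restatable}

Both theorems rest on a problem about strings. A \emph{linear system of width $d$ and length $N$} consists of:
\begin{itemize}
\item a bipartite multigraph $(P\cup S,E)$;
\item a $d\times N$ matrix $X_w$ for each vertex $w$;
\item two row vectors $\alpha_e,\beta_e$ of length $d$ for each edge $e=uv$, where $u\in P$ and $v\in S$.
\end{itemize}
The \emph{residual} of $e$ is $c_e=\alpha_eX_u+\beta_eX_v$. If $c_e\neq0$, the \emph{scale} $\sigma(e)$ is the position of the first nonzero entry of $c_e$.

\begin{restatable}{thm}{linear}\label{thm:linear}
Consider a linear system of width $d\le n$ whose length and numbers of vertices and edges are polynomial in $n$, and whose entries are $b$-bit integers. The vertices can be labeled so that, for every edge $e=uv$, the two labels together with $\alpha_e$ and $\beta_e$ reveal whether $c_e=0$ and, if not, the position and value of its first nonzero entry. The labels have $O((b+\log n)\log^{5d+2}n)$ bits if $d$ is fixed, and $b\cdot2^{O(\sqrt{\log n\log 2d})}$ bits in general.
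\end{restatable}

\subsection{Discussion}

Fitch~\cite{F19} gave the first labels of strongly sublinear size for semialgebraic families. Alon~\cite{A24} obtained $O(n^{1-1/d}\log n)$ bits, and Cardinal and Sharir~\cite{CS26} obtained $O(n^{1-2/(d+1)+\eps})$ bits from balanced biclique decompositions. To our knowledge, theirs is also the best published bound for multiscale realizations.

Bicliques cannot give Theorem~\ref{thm:main}. Point-line incidence graphs on an integer grid can have $\Omega(n^{4/3})$ edges and contain no $K_{2,2}$, so some vertex lies in $\Omega(n^{1/3})$ bicliques of any decomposition. Nor can a vertex store its coefficients, since there are too many of them.

For $d=1$ and $c_e=X_u-X_v$, Theorem~\ref{thm:linear} asks for the first position at which two strings differ. This is the separation level of two leaves in a trie, for which $\Theta(\log^2n)$ bits are necessary and sufficient~\cite{P05}. The upper bound holds because a leaf needs to remember only the $O(\log n)$ light edges above it. For $d\ge2$, each vertex takes part in a different linear combination on each of its edges, and there is no tree to decompose.

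We do \emph{not} prove a subpolynomial bound for all semialgebraic graphs. Every real realization has degree one in its own coordinates, so the separation of the parameters is a real hypothesis. Expanding real numbers in a large base does not meet it, because of carries and because the degree becomes unbounded. For the same reason, our theorems do not apply directly to the repeated squaring constructions of~\cite{KM94,MM13}. They do show that a polynomial lower bound, if one exists, cannot come from separated scales in bounded degree, however many are used.

\subsection{Interpolation}

Our substitute for heavy paths is Lemma~\ref{lem:scales}. Roughly, it says that either an edge has one of a few scales remembered by one endpoint, or its residual lies in a space of small dimension known to the other endpoint. To prove it, we map the edges to points in a space with many coordinates. Locally, these points lie near $d$-dimensional subspaces, on which polynomials of low degree have few coefficients. If the lemma failed, interpolation on these subspaces would force the Hilbert function of the whole point set to exceed the number of points.

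Extending the vanishing of a polynomial from a few points to a subspace is the idea behind Dvir's Kakeya theorem~\cite{D09} and the joints theorem~\cite{GK10,KSS10,Q10}. Nie and Wang~\cite{NW15} studied the associated closure operation and its Hilbert function. Lewko~\cite{L26} recently used auxiliary polynomials to prove a Szemer\'edi--Trotter theorem over arbitrary fields. For width one, our counting is related to the isoperimetric arguments for two-query locally decodable codes~\cite{GKST06,DS07}. Dvir, Garg, Oliveira, and Solymosi~\cite{DGOS18} bounded the rank of complex linear systems with block entries by a different method, matrix scaling.

\subsection{Plan of the paper}

Section~\ref{sec:linear} treats linear systems and proves Theorem~\ref{thm:linear}. Theorems~\ref{thm:main} and~\ref{thm:one} are proved in Sections~\ref{sec:main} and~\ref{sec:one}. Logarithms are in base two.

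\section{Linear systems}
\label{sec:linear}

In this section we prove the following statement from the introduction.

\linear*

We write $x|_I$ for the restriction of a row vector or matrix $x$ to the columns in an interval $I$, and $x|_{<I}$ for its restriction to the columns preceding $I$. Throughout the section, $m\ge k\ge1$ are integers with
\begin{equation}\label{eq:mk}
\binom mk>|E|,\qquad\text{and we put}\qquad M=\binom{k+d}{d},\quad K=2M^2.
\end{equation}

\subsection{Few scales per vertex}

\begin{lemma}\label{lem:scales}
Consider a linear system over a field $\FF$ in which all residuals are nonzero. Partition $[N]$ into consecutive intervals $I_1,\ldots,I_q$, and let $j(e)$ be the index of the interval containing $\sigma(e)$. Then $E$ can be partitioned into sets $E'$ and $E''$ such that:
\begin{enumerate}
\item[(a)] for each $u\in P$, the function $j(e)$ takes at most $mM$ values on the edges of $E'$ at $u$;
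\item[(b)] for each $v\in S$ and each $j$, the vectors $c_e|_{I_j}$, over the edges $e\in E''$ at $v$ with $j(e)=j$, span a space of dimension at most $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\KK=\FF(r_1,\ldots,r_N)$, where the $r_i$ are indeterminates. For $x\in\FF^N$, put $\pi_j(x)=\sum_{i\in I_j}r_ix_i$. With each edge $e=uv$ we associate
\[
z(e)=\bigl(\pi_1(\alpha_eX_u),\ldots,\pi_q(\alpha_eX_u)\bigr)\in\KK^q
\qquad\text{and}\qquad\gamma_e=\pi_{j(e)}(c_e).
\]
Let $\mathcal Q$ be the space of polynomials over $\KK$ of degree at most $k$ in $d$ variables. It has dimension $M$. The \emph{block} $(v,j)$ is the set of edges $e$ at $v\in S$ with $j(e)=j$.

\paragraph{Removing edges.}
We build sets $E=E^0\supseteq E^1\supseteq\cdots\supseteq E^m$. The set $E^{h+1}$ is what survives of $E^h$ after the following two steps.

\emph{Step 1.} Call $e=uv\in E^h$ \emph{exposed} if some $A\in\mathcal Q$ is nonzero at $\alpha_e$ but vanishes at $\alpha_f$ for every $f\in E^h$ at $u$ with $j(f)>j(e)$. Move all exposed edges to $E'$.

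\emph{Step 2.} In each block, repeat the following move as long as possible. Find $A,B\in\mathcal Q$ such that
\begin{equation}\label{eq:rational}
A(\beta_e)+\gamma_eB(\beta_e)=0
\end{equation}
for all surviving edges of the block, with $B(\beta_e)\ne0$ for at least one of them. Move the surviving edges of the block with $B(\beta_e)\neq0$ to $E''$.

To check (a), fix $u$ and $h$. Let $\mathcal Q_j\subseteq\mathcal Q$ consist of the polynomials that vanish at $\alpha_f$ for all $f\in E^h$ at $u$ with $j(f)>j$. These subspaces increase with $j$, and an exposed edge at $u$ with $j(e)=j$ shows that $\mathcal Q_{j-1}\ne\mathcal Q_j$. Each of the $m$ rounds thus contributes at most $M$ values of $j(e)$.

To check (b), fix a block $(v,j)$. The subspace of $\mathcal Q$ vanishing at $\beta_e$ for all surviving edges of the block never shrinks, and it grows with every move. Hence there are at most $M$ moves in this block, over all rounds together.

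For the edges removed in one move, $\gamma_e=-A(\beta_e)/B(\beta_e)$. Since $\beta_e\in\FF^d$, these elements lie in the field generated over $\FF$ by the $2M$ coefficients of $A$ and $B$. This field has transcendence degree at most $2M$. On the other hand, linearly independent vectors $c_e|_{I_j}$ give linearly independent linear forms $\gamma_e$ in the $r_i$, and such forms are algebraically independent over $\FF$. So each move contributes dimension at most $2M$, and (b) follows.

It remains to prove that $E^m$ is empty.

\paragraph{Two interpolation properties.}
Write $E^h_j$ and $E^h_{>j}$ for the sets of edges of $E^h$ with $j(e)=j$ and $j(e)>j$, respectively. We regard a polynomial in $\KK[z_1,\ldots,z_q]$ as a function on edges, by evaluating it at $z(e)$. For $h<m$ we have the following.
\begin{enumerate}
\item[(P1)] A polynomial of degree at most $k$ that vanishes on $E^h_{>j}$ also vanishes on $E^{h+1}_j$.
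\item[(P2)] Let $A,B\in\KK[z_1,\ldots,z_{j-1}]$, with $\deg A\le k$ and $\deg B\le k-1$. If $A+z_jB$ vanishes on $E^{h+1}_j$, then so does $B$.
\end{enumerate}
For (P1), note that on the edges at a fixed $u\in P$, the point $z(e)$ is a linear function of $\alpha_e$. The polynomial therefore restricts to an element of $\mathcal Q$ evaluated at $\alpha_e$, and the edges of $E^{h+1}_j$ were not exposed.

For (P2), consider the block $(v,j)$. Its residuals vanish before $I_j$, so on this block
\[
z_i(e)=-\pi_i(\beta_eX_v)\quad(i<j),\qquad z_j(e)=\gamma_e-\pi_j(\beta_eX_v).
\]
Hence $A+z_jB$ restricts to $\tilde A(\beta_e)+\gamma_e\tilde B(\beta_e)$, where $\tilde A,\tilde B\in\mathcal Q$ and $\tilde B(\beta_e)=B(z(e))$. Since Step~2 has terminated, $\tilde B$ vanishes on the surviving edges.

\paragraph{Counting.}
For $F\subseteq E$, let $\rho_j^\kappa(F)$ be the dimension of the space of functions on $F$ given by polynomials of degree at most $\kappa$ in $z_1,\ldots,z_j$. Equivalently, it is the rank of the matrix that has one row for each $e\in F$, listing the values of the relevant monomials at $z(e)$. Define
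\[
\Psi(h,\kappa)=\sum_{j=1}^q\rho_{j-1}^\kappa(E^h_j).
\]
We claim that for $0\le h<m$ and $1\le\kappa\le k$,
\begin{equation}\label{eq:pascal}
\Psi(h,\kappa)\ge\Psi(h+1,\kappa)+\Psi(h+1,\kappa-1).
\end{equation}

Fix $h$ and $\kappa$, and abbreviate $T_j=E^h_{>j}$, so that $T_{j-1}=T_j\cup E^h_j$. We first bound the rank lost by deleting $E^h_j$. The rows of $E^{h+1}_j$ are among those of $E^h_j$, and by (P1) they also lie in the span of the rows of $T_j$. The dimension formula for a sum of two subspaces gives
\begin{equation}\label{eq:loss}
\rho^\kappa_{j-1}(T_{j-1})-\rho^\kappa_{j-1}(T_j)\le\rho^\kappa_{j-1}(E^h_j)-\rho^\kappa_{j-1}(E^{h+1}_j).
\end{equation}

Next we bound the rank gained by adding the variable $z_j$. Choose a maximal collection of polynomials $B_1,B_2,\ldots$ of degree at most $\kappa-1$ in $z_1,\ldots,z_{j-1}$ that are linearly independent on $E^{h+1}_j$. Let $B$ be a nontrivial linear combination of them. Suppose that $A+z_jB$ vanishes on $T_j$ for some $A\in\KK[z_1,\ldots,z_{j-1}]$ of degree at most $\kappa$. Then (P1) and (P2) imply that $B$ vanishes on $E^{h+1}_j$, a contradiction. Thus the functions $z_jB_i$ on $T_j$ are independent modulo all such $A$, and
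\begin{equation}\label{eq:gain}
\rho^\kappa_j(T_j)-\rho^\kappa_{j-1}(T_j)\ge\rho^{\kappa-1}_{j-1}(E^{h+1}_j).
\end{equation}

Subtract \eqref{eq:gain} from \eqref{eq:loss} and sum over $j$. The left side telescopes to $\rho_0^\kappa(T_0)-\rho_q^\kappa(T_q)$, which is nonnegative because $T_q$ is empty. This proves \eqref{eq:pascal}.

If $E^m$ were nonempty, then $\Psi(h,0)\ge1$ for all $h\le m$. Downward induction on $h$, using \eqref{eq:pascal} and Pascal's identity, would give $\Psi(h,\kappa)\ge\binom{m-h}{\kappa}$. But $\Psi(0,k)\le|E|<\binom mk$. Hence $E^m$ is empty.
\end{proof}

\subsection{Dyadic intervals}

From now on we assume, by padding with zeros, that $N=2^L$ with $L\ge1$. The \emph{dyadic intervals of level $\ell$} are the $2^\ell$ consecutive intervals of length $N/2^\ell$ that partition $[N]$. We apply Lemma~\ref{lem:scales} on every level and to both sides of the graph. Put $\Delta=2mML$.

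\begin{lemma}\label{lem:dyadic}
In a linear system over any field, each vertex $w$ can be given a family $\II_w$ of at most $\Delta$ dyadic intervals and, for each $I\in\II_w$, a subspace $Y_{w,I}$ of dimension at most $K$, spanned by vectors of the form $c_e|_I$, with the following property. For every edge $e=uv$ with $c_e\ne0$, there are $w\in\{u,v\}$ and $I\in\II_u\cap\II_v$ such that
\begin{equation}\label{eq:capture}
\sigma(e)\in I\qquad\text{and}\qquad c_e|_I\in Y_{w,I}.
\end{equation}
\end{lemma}

When $w\in\{u,v\}$ and $I\in\II_u\cap\II_v$ satisfy \eqref{eq:capture}, we say that $(w,I)$ \emph{captures} $e$.

\begin{proof}
Let $E_0$ be the set of edges with nonzero residual, and let $I_\ell(e)$ be the interval of level $\ell$ that contains $\sigma(e)$.

For $\ell=1,\ldots,L$, apply Lemma~\ref{lem:scales} to $E_{\ell-1}$ and the intervals of level $\ell$. Assign each $e\in E''$ to the pair $(v,I_\ell(e))$, where $v$ is its endpoint in $S$. Apply the lemma again to $E'$, with $P$ and $S$ exchanged, and assign the edges of the new set $E''$ in the same way to their endpoints in $P$. Let $E_\ell$ be the set of edges still unassigned. At every vertex, $I_\ell(e)$ takes at most $mM$ values on the incident edges of $E_\ell$. Finally, assign each $e\in E_L$ to $(v,I_L(e))$, where $v$ is its endpoint in $S$.

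Let $\II_w$ consist of the intervals $I_\ell(e)$ with $1\le\ell\le L$ and $e\in E_{\ell-1}$ incident to $w$. Those of level $\ell$ are halves of at most $mM$ intervals of level $\ell-1$, so $|\II_w|\le\Delta$. Let $Y_{w,I}$ be spanned by the vectors $c_e|_I$ of the edges assigned to $(w,I)$. Its dimension is at most $K$ by Lemma~\ref{lem:scales}(b) if $|I|>1$, and at most one if $|I|=1$. An edge assigned on level $\ell$ belongs to $E_{\ell-1}$, so its interval lies in the families of both endpoints.
\end{proof}

\subsection{The labels}

We now replace the long vectors in Lemma~\ref{lem:dyadic} by short linear fingerprints. For use in Section~\ref{sec:main}, we allow the entries to be polynomials.

\begin{lemma}\label{lem:labels}
Consider a linear system with $\nu$ vertices over $\FF_p(\omega)$. Assume that all entries of $X_w,\alpha_e,\beta_e$ are polynomials, that the entries of the residuals have degree at most $s$, and that the prime $p$ exceeds $7(s+1)\nu|E|N^2$. Take $\II_w$ and $Y_{w,I}$ from Lemma~\ref{lem:dyadic}. There are a point $\tau$ with coordinates in $\FF_p$, matrices $R_I\in\FF_p^{I\times(K+1)}$, and labels of $O(\Delta K^2\log p)$ bits with the following properties.
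\begin{enumerate}
\item[(a)] The label of $w$ lists $\II_w$ and, for each $I\in\II_w$, a set $T_{w,I}\subseteq I$ of at most $K$ positions. This set contains the scales of all edges captured by $(w,I)$.
\item[(b)] For each $\sigma\in T_{w,I}$ there is a column $\lambda_{w,I,\sigma}$ of $K+1$ rational functions, all defined at $\tau$, such that every edge captured by $(w,I)$ satisfies
\[
(c_e)_\sigma=c_e|_I\,R_I\,\lambda_{w,I,\sigma}.
\]
\item[(c)] From the labels of the endpoints of $e$ and the vectors $\alpha_e(\tau),\beta_e(\tau)$, one can decide whether $c_e=0$. If $c_e\ne0$, one can compute a pair that captures $e$, the scale $\sigma(e)$, and the value at $\tau$ of the first nonzero entry of $c_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z_{w,I}$ be a matrix whose rows form a basis of $Y_{w,I}$ consisting of restricted residuals. We choose $\tau$, the matrices $R_I$, and a column vector $h_I$ over $\FF_p$ for each dyadic interval $I$, subject to three conditions.
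\begin{enumerate}
\item[(C1)] The first nonzero entry of each nonzero residual is nonzero at $\tau$.
\item[(C2)] If $c_e|_{<I}\ne0$, then $c_e|_{<I}(\tau)\,h_I\ne0$.
\item[(C3)] If $Z$ is $Z_{w,I}$, or $Z_{w,I}$ with one row $c_e|_I$ appended, then $Z(\tau)R_I$ has the same rank as $Z$.
\end{enumerate}
Each matrix in (C3) has rank at most $\min(N,K+1)$. Hence each instance of these conditions follows from the nonvanishing of one nonzero polynomial, of degree at most $(s+1)N$, in the entries of $\tau$, $R_I$, and $h_I$. There are at most $7\nu|E|N$ instances. The product of the polynomials has degree less than $p$, so it is nonzero at some point over $\FF_p$.

Fix $(w,I)$ and write $Z=Z_{w,I}$. By (C3), there is a $0/1$ matrix $J$, selecting columns, such that $G=ZR_IJ$ is square and invertible at $\tau$. The matrix $\Lambda=JG^{-1}Z$ is defined at $\tau$, and $yR_I\Lambda=y$ for every $y\in Y_{w,I}$. Let $T_{w,I}$ be the set of positions that occur as the first nonzero position of a vector in $Y_{w,I}$. Its size is $\dim Y_{w,I}$. Let $\lambda_{w,I,\sigma}$ be column $\sigma$ of $\Lambda$. This gives (b) and the assertion about scales in (a).

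The label of $w$ contains $p$ and, for each $I\in\II_w$, the data
\[
I,\quad X_w|_{<I}(\tau)\,h_I,\quad X_w|_I(\tau)\,R_I,\quad Z_{w,I}(\tau)\,R_I,\quad T_{w,I},\quad
\bigl(\lambda_{w,I,\sigma}(\tau)\bigr)_{\sigma\in T_{w,I}}.
\]
Since $d\le K$, this takes $O(K^2\log p)$ bits per interval.

To decode $e=uv$, go through all $I\in\II_u\cap\II_v$ and $w\in\{u,v\}$. By linearity, the labels yield
\[
x=c_e|_{<I}(\tau)\,h_I\qquad\text{and}\qquad y=c_e|_I(\tau)\,R_I.
\]
Accept $(w,I)$ if $x=0$ and $y$ is a nonzero vector in the row space of $Z_{w,I}(\tau)R_I$.

An accepted pair captures $e$. Indeed, $c_e|_{<I}=0$ by (C2), $c_e|_I\ne0$ because $y\neq0$, and $c_e|_I\in Y_{w,I}$ by (C3). Conversely, suppose that $(w,I)$ captures $e$. Then $x=0$, and $y$ lies in the row space by (C3). Moreover, (b) gives
\[
y\,\lambda_{w,I,\sigma}(\tau)=(c_e)_\sigma(\tau)\qquad\text{for all }\sigma\in T_{w,I}.
\]
By (C1), the first of these values that is nonzero occurs at $\sigma(e)$. In particular $y\ne0$, so the pair is accepted, and the decoder has found the scale and the value. By Lemma~\ref{lem:dyadic}, no pair is accepted precisely when $c_e=0$.
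\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Choose a prime $p$ that satisfies the hypothesis of Lemma~\ref{lem:labels} for $s=0$ and exceeds twice the absolute value of every entry of every residual. We may take $\log p=O(b+\log n)$. Reduce the system modulo $p$ and apply the lemma. The integer value of the first nonzero entry is determined by its residue. The labels have $O(mM^5L\log p)$ bits, where $L=O(\log n)$.

If $d$ is fixed, take $k=\lfloor\log|E|\rfloor+1$ and $m=2k$. Then \eqref{eq:mk} holds and $M=O(\log^dn)$, which gives the first bound.

For general $d$, take
\[
k=\left\lceil\sqrt{\log n/\log2d}\,\right\rceil,\qquad m=k\left(\lceil|E|^{1/k}\rceil+1\right).
\]
Then $\binom mk\ge(m/k)^k>|E|$ and $M\le(d+1)^k$. Whenever $\log d=O(\log n)$, it follows that
\begin{equation}\label{eq:sizes}
m,\ M,\ K,\ \Delta\ \le\ 2^{O(\sqrt{\log n\log2d})},
\end{equation}
which gives the second bound.
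\end{proof}

\section{Realizations of bounded degree}
\label{sec:main}

We turn to the main theorem.

\main*

The sign of a polynomial can be found by differentiating. Suppose that $F$ is not constant, and let $\omega_\sigma$ be the first variable that occurs in it. Then $\omega_\sigma$ divides the leading monomial of $F$. The leading term of $\partial F/\partial\omega_\sigma$ is the derivative of the leading term of $F$, so the two polynomials have the same sign. After at most $\deg F$ such steps, we reach a constant with the sign of $F$.

Finding $\sigma$ is a linear problem, since $\sigma$ is the first nonzero position of the gradient. The difficulty is to continue, because a vertex cannot store its derivatives with respect to all the variables. Part (b) of Lemma~\ref{lem:labels} resolves this.

\subsection{Taking one derivative}

A \emph{bilinear system of width $d$} on a bipartite graph assigns to each vertex $w$ a row vector $g_w$ of $d$ polynomials in $\FF_p[\omega_1,\ldots,\omega_N]$, and to each edge $e=uv$ a matrix $C_e\in\FF_p^{d\times d}$. The \emph{value} of $e$ is
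\[
F_e=g_u\,C_e\,g_v^{\mathsf T}.
\]
We require that the entries of the $g_w$ and all the values have degree at most $s$.

In the next lemma, $s$ is a constant, the graph has at most $2n$ vertices and $n^2$ edges, and $N=O(n^2)$ is a power of two. We assume that $p$ satisfies the hypothesis of Lemma~\ref{lem:labels}; in particular $p>s$.

\begin{lemma}\label{lem:derivative}
For a bilinear system of width $d$ with $\log d=O(\log n)$, there are a number $D=2^{O(\sqrt{\log n\log2d})}$, labels of $O(D\log p)$ bits, and a second bilinear system $(g'_w,C'_e)$ of width $D$, such that the following hold.
\begin{enumerate}
\item[(a)] The edges of the second system are the edges $e$ with $F_e$ not constant. The new value of $e$ is $\partial F_e/\partial\omega_\sigma$, where $\omega_\sigma$ is the first variable that occurs in $F_e$.
\item[(b)] From $C_e$ and the labels of the endpoints of $e$, one can decide whether $F_e$ is constant. One can then compute $F_e$ if it is, and $C'_e$ if it is not.
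\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_w$ be the $d\times N$ Jacobian matrix of $g_w$, and put
\[
\alpha_e=g_vC_e^{\mathsf T},\qquad\beta_e=g_uC_e.
\]
This is a linear system over $\FF_p(\omega)$, and by the product rule its residuals are the gradients $c_e=\nabla F_e$. Since $p>s$, we have $c_e=0$ exactly when $F_e$ is constant. Otherwise, $\sigma(e)$ is the index of the first variable that occurs in $F_e$.

Apply Lemma~\ref{lem:labels} with the parameters in \eqref{eq:sizes}, and append $g_w(\tau)$ to the label of $w$. Given $C_e$, the decoder can compute $\alpha_e(\tau)$, $\beta_e(\tau)$, and $F_e(\tau)$. This settles the edges of constant value. For any other edge $e=uv$, the decoder finds $\sigma=\sigma(e)$ and, by a fixed rule, a pair $(w,I)$ that captures $e$.

For $1\le i\le K+1$, define the directional derivative
\[
\partial_{I,i}=\sum_{j\in I}(R_I)_{j,i}\,\frac{\partial}{\partial\omega_j}.
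\]
The $i$th entry of $c_e|_IR_I$ is $\partial_{I,i}F_e$. Lemma~\ref{lem:labels}(b) thus gives the identity of rational functions
\begin{equation}\label{eq:derivative}
\frac{\partial F_e}{\partial\omega_\sigma}
=\sum_{i=1}^{K+1}(\lambda_{w,I,\sigma})_i\,
\Bigl((\partial_{I,i}g_u)\,C_e\,g_v^{\mathsf T}+g_u\,C_e\,(\partial_{I,i}g_v)^{\mathsf T}\Bigr).
\end{equation}

For each vertex $x$, let $\tilde g_x$ list all products $\lambda g$ of the following kind:
\begin{itemize}
\item $g$ is an entry of $g_x$, or of some $\partial_{I',i}\,g_x$ with $I'\in\II_x$;
\item $\lambda$ is $1$, or an entry of some $\lambda_{x,I',\sigma'}$.
\end{itemize}
The length of this list is at most $d\,(1+\Delta(K+1))(1+\Delta K(K+1))$. We index it in a fixed way in terms of $\II_x$ and the sets $T_{x,I'}$, and pad with zeros to a common length.

In \eqref{eq:derivative}, absorb the factors $(\lambda_{w,I,\sigma})_i$ into the side of $w$. We obtain
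\[
\frac{\partial F_e}{\partial\omega_\sigma}=\tilde g_u\,\tilde C_e\,\tilde g_v^{\mathsf T},
\]
where $\tilde C_e$ is a matrix over $\FF_p$ that the decoder can compute from $C_e$ and the two labels.

The entries of $\tilde g_x$ are rational functions. We turn them into polynomials by Strassen's elimination of divisions~\cite{S73}. They are defined at $\tau$, so they have power series expansions in $\omega-\tau$. Let $\tilde g_x^{(i)}$ be the homogeneous part of degree $i$ of the expansion. Since $\partial F_e/\partial\omega_\sigma$ is a polynomial of degree at most $s$, we have the exact identity
\[
\frac{\partial F_e}{\partial\omega_\sigma}=\sum_{i+j\le s}\tilde g_u^{(i)}\,\tilde C_e\,\bigl(\tilde g_v^{(j)}\bigr)^{\mathsf T}.
\]
Let $g'_x=(\tilde g_x^{(0)},\ldots,\tilde g_x^{(s)})$. Let $C'_e$ be the block matrix with $\tilde C_e$ in the blocks $(i,j)$ with $i+j\le s$, and zeros elsewhere. This is the required system. The bounds on its width and on the labels follow from \eqref{eq:sizes}.
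\end{proof}

\subsection{Main construction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We treat each of the $t$ defining polynomials separately and concatenate the labels. Fix one of them, $f$, and put $F_{uv}=f(a_u,a_v)\in\ZZ[\omega]$ for every ordered pair of vertices. These polynomials have degree at most $s=\delta t$. Their coefficients are $O(2^{tb})$ in absolute value, because a monomial of bounded degree has a bounded number of factorizations.

At most $sn^2$ variables occur in the leading monomials of the $F_{uv}$. Setting all other variables to zero changes no leading term. After adding unused variables, we may therefore assume that $N\ge2$ is a power of two with $N=O(n^2)$.

Choose a prime $p$ that is large enough for Lemma~\ref{lem:derivative} and exceeds $2\,s!$ times the absolute value of every coefficient of every $F_{uv}$. We may take $\log p=O(b+\log n)$. Reduction modulo $p$ preserves the set of monomials of each $F_{uv}$ and of each of its iterated derivatives. The integer coefficients of all these polynomials can be read from their residues.

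Form the complete bipartite graph on two copies of the vertex set. Let $g_w$ list the monomials of degree at most $t$ in the coordinates of $a_w$, reduced modulo $p$. Then $F_{uv}\equiv g_uCg_v^{\mathsf T}\pmod p$, where $C$ is the coefficient matrix of $f$. This is a bilinear system of constant width $d_0$ whose matrices are known to the decoder.

Apply Lemma~\ref{lem:derivative} $s$ times in succession. Each application lowers the degree of every remaining value, so all values in the last system are constant. The label of a vertex consists of the $s$ labels of each of its two copies, together with their vectors in the last system evaluated at the origin.

The decoder follows the edge $uv$ through the systems, computing each matrix from the previous one. It stops at the first system in which the value is constant, evaluates this constant, and lifts it to an integer in $(-p/2,p/2)$. By the observation at the start of this section, this integer has the sign of $F_{uv}$.

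If $d_i$ is the width after $i$ applications, then $\log2d_{i+1}=O(\sqrt{\log n\log2d_i})$. By induction,
\[
\log2d_i=O\bigl((\log n)^{1-2^{-i}}\bigr).
\]
The labels have $O((d_1+\cdots+d_s)\log p)$ bits in total, which is the claimed bound.
\end{proof}

The same recurrence shows that if $d_0=n^{o(1)}$, then $d_s=n^{o(1)}$. Labels of $b\cdot n^{o(1)}$ bits therefore exist for the sign pattern of any product of an $n\times n^{o(1)}$ matrix and an $n^{o(1)}\times n$ matrix over $\ZZ[\omega]$, provided the entries have bounded degree and $b$-bit coefficients.

\section{Realizations of degree one}
\label{sec:one}

In degree one the width need not grow, and we obtain the following.

\degreeone*

We treat the two cases together. Write $\xi_i$ for $\omega_i$ or $\eps_i$, as appropriate. For a pair of points, we have
\[
(a_u,a_v)=z_0+\xi_1z_1+\cdots+\xi_Nz_N,\qquad z_i=(a_{u,i},a_{v,i})\in\ZZ^{2d}.
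\]
In both cases the monomials in the $\xi_i$ are totally ordered by size, and the sign of a polynomial is that of its largest term. The order is compatible with multiplication and satisfies $\xi_1\succ\cdots\succ\xi_N$. Its restriction to a subsequence of the variables is an order of the same kind.

Call $i\ge1$ a \emph{pivot} of the pair if $z_i$ is not in the span of $z_1,\ldots,z_{i-1}$. Let $i_1<\cdots<i_r$ be the pivots, so that $r\le2d$. Let $W_l$ be the span of $z_{i_1},\ldots,z_{i_l}$, with $W_0=\{0\}$.

\begin{lemma}\label{lem:pivots}
Suppose that $z'_l\equiv z_{i_l}\pmod{W_{l-1}}$ for $1\le l\le r$. Then for every polynomial $f$, the sign of $f(a_u,a_v)$ equals the sign of $f(z_0+\xi_1z'_1+\cdots+\xi_rz'_r)$.
\end{lemma}

\begin{proof}
For $1\le j<i$, adding $\mu z_j$ to $z_i$ amounts to substituting $\xi_j+\mu\xi_i$ for $\xi_j$. This replaces each monomial by itself plus smaller monomials, so the largest term of a polynomial is unchanged. Such operations turn every non-pivot vector into zero and every $z_{i_l}$ into $z'_l$. We then renumber the remaining variables.
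\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Delete each index $i\ge1$ that is a pivot of no pair. By Lemma~\ref{lem:pivots} this changes no sign, and now $N\le2dn^2$.

For a subspace $W\subseteq\QQ^{2d}$, let $\mathcal B(W)$ be the reduced echelon basis of $W^\perp$, with each vector multiplied by a positive number to make it a primitive integer vector. This basis depends only on $W$. By Cramer's rule, the entries of $\mathcal B(W_l)$ have $O(b)$ bits.

We build a linear system of width $d$ on two copies of the point set. The matrix $X_w$ has columns $a_{w,1},\ldots,a_{w,N}$. For every ordered pair $(u,v)$, every $0\le l\le r$, and every $(\alpha,\beta)\in\mathcal B(W_l)$, we add an edge $uv$ with coefficient vectors $\alpha$ and $\beta$. The $i$th entry of its residual is the inner product of $(\alpha,\beta)$ with $z_i$. There are $O(n^2)$ edges. Label the points by Theorem~\ref{thm:linear}, and append $a_{w,0}$ to the label of $w$.

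The decoder knows $z_0$ and $W_0$. Suppose that it knows $W_l$. It computes $\mathcal B(W_l)$ and queries the corresponding edges. If all their residuals vanish, then $l=r$. Otherwise, the smallest of their scales is $i_{l+1}$.

In the latter case the decoder knows the inner product of $z_{i_{l+1}}$ with every vector of $\mathcal B(W_l)$. It is the reported value for the edges of smallest scale, and zero for the others. These inner products determine $z_{i_{l+1}}$ modulo $W_l$. The decoder chooses a representative $z'_{l+1}$, and thereby obtains $W_{l+1}$.

After at most $2d$ rounds, the decoder has $z_0,z'_1,\ldots,z'_r$. By Lemma~\ref{lem:pivots}, these determine the sign of $f(a_u,a_v)$ for every $f$.
\end{proof}

\end{document}
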